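\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{application}{Application}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\A}{\mathbf A}
\newcommand{\U}{\mathbf U}
\newcommand{\B}{\mathbf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\hE}{\widehat E}

\title{Interior points of typical overlapping Mandelbrot percolation sets\\ and of projections of sponges in every codimension}
\author{Claude}
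\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if a self-similar set in $\R^d$ has a virtually abelian rotation group and dimension greater than $m$, then almost all of its projections to $m$-planes have interior points. The threshold is sharp, and all $1\le m<d$ are allowed, including hyperplanes. More generally, almost every $m$-dimensional linear image of an infinite convolution with uniform Frostman exponent greater than $m$ has a H\"older continuous density. As a consequence, for Mandelbrot percolation on any sponge with $M$ maps of ratio $1/L$, the critical probabilities for positive Lebesgue measure and for interior points of a typical $m$-dimensional projection both equal $L^m/M$. In contrast, in the rational setting of Orgov\'anyi and Simon the two critical probabilities differ whenever $L^m$ does not divide $M$.
\end{abstract}

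\section{Introduction}

This paper is about the question of when a projection of a self-similar set, random or deterministic, has interior points. Orgov\'anyi and Simon \cite{OS} studied it for Mandelbrot percolation on overlapping iterated function systems (IFSs) with ratio $1/L$ and integer translations, on the line and in higher dimensions. These random sets are the rational projections of random sponges. They found examples with a whole interval of retention probabilities for which the set has positive Lebesgue measure and empty interior, and they asked when such an interval exists. We show that it is an arithmetic effect. It is absent for almost every projection of every sponge (Theorem \ref{thm:perc}). In the rational case it is present under a simple divisibility condition (Proposition \ref{prop:rat}).

The main difficulty is deterministic. By the theorem of Marstrand and Mattila \cite{Mar,Mat}, almost all $m$-dimensional projections of a Borel set of dimension greater than $m$ have positive measure. The classical criterion for interior points, due to Falconer and O'Neil \cite{FO} and to Peres and Schlag \cite{PS}, asks for dimension greater than $2m$; see \cite{HLS} for recent improvements in some ranges. When $d\le 2m$, for instance for the shadows of a set in $\R^3$ on planes, no set satisfies the classical criterion. For general sets $2m$ cannot be replaced by $m$, as the complement of a Besicovitch-type set in the plane shows. Nor does positive measure imply interior for self-similar sets \cite{CJPPS,JX}.

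Much is known about positive measure and $L^q$ densities of projections of self-similar sets and measures; see Shmerkin and Solomyak \cite{SS}, Shmerkin \cite{Sh} and, for dense rotations in dimension $d\ge3$, Jin and Sahlsten \cite{JS}. At the sharp dimension threshold, interior points were obtained by Moreira and Yoccoz \cite{MY} for sums of nonlinear Cantor sets and by Takahashi \cite{Ta} for planar self-similar sets. In both cases the set is first perturbed. Rams and Simon \cite{RS} and Simon and V\'ag\'o \cite{SV} obtained interior points for fractal percolation under a covering hypothesis called Condition A. It holds above the dimension threshold, in typical directions, when all subcubes are retained with the same probability. For a sponge with missing subcubes, verifying it includes proving that the deterministic projection has interior.

Our main theorem (Theorem \ref{thm:main}) reaches the threshold $m$, with no perturbation and for all $m<d$, for a class of infinite convolutions. It applies to all self-similar sets with virtually abelian rotation group and to their products (Corollary \ref{cor:ss}).

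The proof follows the set of points where two consecutive approximations of the projected density differ noticeably. Suppose that at scale $\delta$ this set has measure $\delta^\rho$. A flat that is bad at scale $\delta^2$ must be bad inside many cylinders of size $\delta$. Looking at two of these cylinders gives measure $\delta^{2\rho}$ at scale $\delta^2$, which is no progress. Looking at three of them gives $\delta^{2\rho+\beta}$ with a fixed $\beta>0$ (Section \ref{sec:inc}). After finitely many such doublings the exponent exceeds $m$, and then the bad set is empty (Section \ref{sec:dens}).

The gain from the third cylinder is a phenomenon of sum-product type, in the spirit of Bourgain \cite{Bo} and of Orponen and Shmerkin \cite{OrS}. Here it has a short Fourier proof, because slices of a convolution branch at every scale. Iterating a small gain up to a sharp exponent is a strategy familiar from \cite{OSW}. None of these three papers is used in the proofs.

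\section{Notation}

We put $[k]=\{0,\dots,k-1\}$ and write matrices in boldface. The symbol $|\cdot|$ stands for the Euclidean norm of a vector or matrix and for the Lebesgue measure of a set. We write $a\lesssim b$ if $a\le Cb$ with a constant independent of levels, positions and matrices, and $a\approx b$ if $a\lesssim b\lesssim a$. The Fourier transform is $\widehat F(\xi)=\int F(x)e^{-2\pi i\xi\cdot x}dx$, and $\hE$ is the transform of the indicator of a set $E$.

Given $r\in(0,1)$, a \emph{level $k$ cube} is a half-open dyadic cube with side length in $(r^k/2,r^k]$. A \emph{level $k$ cell} is the product of a level $k$ cube of matrices and a level $k$ cube of $\R^m$. The recurring symbols are listed below.

\begin{center}
\begin{tabular}{l|l|l}
symbol & meaning & place\\ \hline
$\A$, $D$ & an $m\times d$ matrix; $D=md+m$ & Section \ref{sec:setup}\\
$\Lambda_p$, $p_c$ & the random sponge; $p_c=L^m/M$ & Section \ref{sec:sponge}\\
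$Z_{a,n}$ & $n$ consecutive terms of a convolution, rescaled & \eqref{eq:Z}\\
$\sigma$ & the excess dimension $s-m$ & Section \ref{sec:dens}\\
$f_{a,k}$, $g_{a,k}$ & approximate densities and their increments & \eqref{eq:fg}\\
$H_{a,k}$, $\gamma$ & maximal density at level $k$ and its exponent & \eqref{eq:H}, \eqref{eq:gamma}\\
$E^\eps_{a,k}(\A)$ & the bad set & Definition \ref{def:bad}
\end{tabular}
\end{center}

\section{Random sponges and infinite convolutions}\label{sec:setup}

We describe projections by matrices $\A\in\R^{m\times d}$. If $\A$ has rank $m$, it differs from the orthogonal projection along its kernel by a linear isomorphism. So statements about almost every $\A$ are also statements about almost every $m$-plane.

\subsection{Random sponges and their linear images}\label{sec:sponge}

Let $L\ge2$ and let $t_0,\dots,t_{M-1}$ be distinct points of $[L]^d$. The attractor $\Lambda$ of the maps $S_i(z)=z/L+t_i$ is a \emph{sponge}. Keep each non-empty word over $[M]$ independently with probability $p$. Let $\mathcal E_n$ be the set of words of length $n$ all of whose prefixes are kept; we call these words \emph{retained}. The \emph{random sponge} is
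\[
\Lambda_p=\bigcap_{n\ge1}\bigcup_{w\in\mathcal E_n}S_w(\Lambda),\qquad S_w=S_{w_1}\circ\dots\circ S_{w_n}.
\]
Its image $\A\Lambda_p$ is the Mandelbrot percolation set of the overlapping IFS $\{x/L+\A t_i\}_{i\in[M]}$ on $\R^m$. We set $p_c=L^m/M$. This is the parameter at which $\Lambda_p$ has dimension $m$.

\begin{example}\label{ex:dust}
Let $d=3$, $m=2$ and $L=5$, and let the $t_i$ run through $\{0,2,4\}^3$. Then $\Lambda$ is a totally disconnected dust of dimension $\log27/\log5=2.047\ldots$, and $p_c=25/27$. We will see that for $p>25/27$ almost every shadow of $\Lambda_p$ on a plane contains a disc, unless $\Lambda_p$ is empty.
\end{example}

\subsection{The general setting}

The property of sponges that we need is that the cylinders of a given level are translates of each other. Let $r\in(0,1)$. Let $X_0,X_1,\dots$ be independent, uniformly bounded random vectors in $\R^d$, each taking finitely many values. For $a\ge0$ and $0\le n\le\infty$ put
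\begin{equation}\label{eq:Z}
Z_{a,n}=\sum_{0\le j<n}r^jX_{a+j}.
\end{equation}

\begin{definition}
The law $\mu$ of $Z_{0,\infty}$ is an \emph{$s$-convolution} if there is a constant $C_0$ such that
\[
\PP(Z_{a,\infty}\in B(z,t))\le C_0t^s\qquad\text{for all }a\ge0,\ z\in\R^d,\ t>0.
\]
\end{definition}

Since $|Z_{a,\infty}-Z_{a,n}|\lesssim r^n$, this implies
\begin{equation}\label{eq:frost}
\PP(Z_{a,n}\in B(z,t))\lesssim(t+r^n)^s.
\end{equation}
The natural measure of a sponge is an $s$-convolution with $r=1/L$ and $s=\log M/\log L$. In this case the $X_j$ are uniform on $\{t_0,\dots,t_{M-1}\}$.

\subsection{The results}

\begin{theorem}\label{thm:main}
Let $\mu$ be an $s$-convolution on $\R^d$, and let $m$ be an integer with $1\le m<s$.
\begin{enumerate}
\item For all $\A\in\R^{m\times d}$ outside a set of Hausdorff dimension less than $md$, the image of $\mu$ under $\A$ has a H\"older continuous density $f_\A$.
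\item Let $\varphi$ be a smooth, compactly supported probability density on $\R^m$. For almost every $\A$,
\[
\EE\big[r^{-mn}\varphi\big(r^{-n}(x-\A Z_{0,n})\big)\big]\longrightarrow f_\A(x)\quad\text{uniformly in }x.
\]
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:dens}. The \emph{rotation group} of a self-similar IFS is the group generated by the orthogonal parts of its maps. It is virtually abelian, for example, if it is finite, if the orthogonal parts commute, or if the ambient dimension is at most $2$. The next corollary needs no separation condition. We deduce it in Appendix \ref{app}.

\begin{corollary}\label{cor:ss}
Let $\Lambda_1,\dots,\Lambda_q$, $q\ge1$, be self-similar sets with virtually abelian rotation groups, and suppose that $\sum_i\dim_{\rm H}\Lambda_i>m$. Then almost every projection of $\Lambda_1\times\dots\times\Lambda_q$ to an $m$-plane has interior points.
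\end{corollary}

\begin{application}[Sums]
Let $\Lambda_1,\Lambda_2\subset\R^m$ be as in the corollary, with dimensions adding up to more than $m$. Then $\Lambda_1+\mathbf G\Lambda_2$ has interior points for almost every $m\times m$ matrix $\mathbf G$.
\end{application}

\begin{application}[Multiple intersections]
Let $\Lambda_1,\dots,\Lambda_q\subset\R$, $q\ge 2$, be self-similar with $\sum_i(1-\dim_{\rm H}\Lambda_i)<1$. Then for almost every $(b_1,\dots,b_q)$ there is a non-empty open set of $(x_1,\dots,x_q)$ for which $\bigcap_i(b_i\Lambda_i+x_i)\ne\emptyset$. To see this, project the product along the vector $(1/b_1,\dots,1/b_q)$.
\end{application}

For the random sets we obtain the following in Section \ref{sec:int}.

\begin{theorem}\label{thm:perc}
Let $\Lambda_p$ be a random sponge with $M>L^m$.
\begin{enumerate}
\item If $p<p_c$, then almost surely $\A\Lambda_p$ has zero Lebesgue measure for every $\A$.
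\item If $p>p_c$, there is an open set $\mathcal O_p\subset\R^{m\times d}$ of full measure, invariant under positive scalars, with the following property. Almost surely on non-extinction, $\A\Lambda_p$ has interior points for all $\A\in\mathcal O_p$ simultaneously.
\end{enumerate}
\end{theorem}

Letting $p$ decrease to $p_c$ along a sequence, we see that both critical probabilities equal $p_c$ for almost every $\A$.

\begin{application}[Typical translations]
Take $d=M$ and let the $t_i$ be the standard basis vectors. Then the $\A t_i$ are the columns of $\A$. Hence, for almost every choice of $M>L^m$ translations in $\R^m$, the overlapping Mandelbrot percolation with ratio $1/L$ has no parameter interval with positive measure and empty interior.
\end{application}

\begin{remark}
Our method does not decide the question for a prescribed irrational direction. It also does not cover rotation groups that are not virtually abelian.
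\end{remark}

\section{Flats meeting many translates of a small set}\label{sec:inc}

In this section we fix $r,\sigma\in(0,1)$, dimensions $d\ge2$ and $m\ge1$, a cube $W=[-R_0,R_0)^m$ with integer $R_0$, and a number $R_1\ge1$. Implicit constants may depend on these data. The exponent $C$ in $K^C$ depends only on $m$ and $\sigma$, and may change from line to line. Let $k\ge1$ and $\delta=r^k$.

\begin{definition}\label{def:spread}
A finitely supported measure $\tau$ on $\R^d$ is \emph{$K$-spread} if for each $0\le j\le k$ it is a finite sum of measures $\tau_w$ such that
\[
\operatorname{diam}\operatorname{supp}\tau_w\le R_1r^j,\qquad
\tau_w(B(z,t))\le c_w(t/r^j)^\sigma\quad(z\in\R^d,\ t\ge\delta),\qquad \sum_wc_w\le K.
\]
\end{definition}

In particular $\tau_w$ has mass $\lesssim c_w$, and $\tau$ has mass $\lesssim K$.

\begin{proposition}\label{prop:inc}
Let $\tau$ be $K$-spread with $K\ge k+1$, and let $h:\R^d\to\R^m$ be any function. Let $E\subset W$ be a union of level $k$ cubes with $|E|\le\alpha$. Put
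\[
\mathcal X=\big\{(\U,y)\in[-1,1]^{m\times d}\times[-1,1]^m:\ \tau\{z:h(z)+y-\U z\in E\}\ge1/K\big\}.
\]
\begin{enumerate}
\item[(a)] We have $|\mathcal X|\lesssim K^C\alpha^2$.
\item[(b)] Let $G\ge1$ and let $T\ge1$ be a power of $2$. If $|E\cap Q|\le G\alpha|Q|$ for every dyadic cube $Q$ of side $1/T$, then
\[
|\mathcal X|\lesssim K^C\alpha^2\big(GT^{-\sigma/8}+T^m\alpha\big)^{1/2}.
\]
\end{enumerate}
\end{proposition}

\begin{remark}[The role of the extra assumption]
An affine function can be prescribed freely at two points, and this gives (a). A third point may lie on the line through the first two. It then imposes no new condition if $E$ is convex and $h$ is affine. The assumption in (b) rules this out by spreading $E$ at the single coarse scale $1/T$.
\end{remark}

The assumption enters only through the following fact.

\begin{fact}\label{fact:sieve}
Let $E$ be as in (b). Let $\omega$ be a measure on $\R^m$ which is supported in a ball of radius $\lesssim T$ and gives mass at most $\kappa$ to each unit ball. Then $\int|\hE|^2d\omega\lesssim\kappa G\alpha^2$.
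\end{fact}

\begin{proof}
By the Sobolev inequality on unit balls, the integral is
$\lesssim\kappa\sum_{|\iota|\le m}\int_{B(\xi_0,C'T)}|\partial^\iota\hE|^2$
for some $\xi_0$ and a constant $C'$. Each function $\partial^\iota\hE(\xi_0+\cdot)$ is the transform of some $F$ with $|F|\lesssim1_E$. Let $\Psi$ be the uniform probability density on $B(0,c/T)$, with $c$ so small that $|\widehat\Psi|\ge1/2$ on $B(0,C'T)$. Then
\[
\int_{B(0,C'T)}|\widehat F|^2\le4\|F*\Psi\|_2^2\lesssim\|1_E*\Psi\|_\infty\|1_E*\Psi\|_1\lesssim G\alpha\cdot\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inc}]
We may assume that $E\neq\emptyset$, so that $\alpha\gtrsim\delta^m$.

\emph{Step 1: choosing a direction.} For a unit vector $e\in\R^d$ and a piece $\tau_w$ of the $j$-th decomposition, let
\[
I_w(e)=\iint\Big(\frac{r^j}{\max(|e\cdot(z-z')|,\delta)}\Big)^{\sigma/2}d\tau_w(z)\,d\tau_w(z').
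\]
As $\sigma/2<1$, the average of $I_w(e)$ over $e$ is at most a constant times the same integral with $|z-z'|$ in place of $|e\cdot(z-z')|$. By Definition \ref{def:spread} this is $\lesssim c_w^2$. So we can fix $e$ such that
\[
\sum_{j=0}^k\sum_wI_w(e)^{1/2}\lesssim(k+1)K\le K^2.
\]
Let $\nu$ and $\nu_w$ be the images of $\tau$ and $\tau_w$ under $z\mapsto e\cdot z$. For every interval $J$ of length at least $\delta$, the definition of $I_w(e)$ gives
\begin{equation}\label{eq:nu}
\nu_w(J)\le I_w(e)^{1/2}(|J|/r^j)^{\sigma/4}.
\end{equation}
Put $\Delta=cK^{-12/\sigma}$ with a small constant $c$. If $\Delta<\delta$, then $K^C\gtrsim\delta^{-3m}$ for a suitable $C$, and both claims are trivial. So assume that $\Delta\ge\delta$. By \eqref{eq:nu} with $j=0$, every interval of length $2\Delta$ then has $\nu$-measure at most $1/(4K)$.

\emph{Step 2: pairs.} Write $v_i=e\cdot z_i$. Call a pair or a triple of points $z_i$ \emph{separated} if the $v_i$ are at mutual distances at least $\Delta$. A set of $\tau$-measure at least $1/K$ contains separated pairs of product measure $\gtrsim K^{-2}$, and separated triples of product measure $\gtrsim K^{-3}$.

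Decompose $\U$ orthogonally as $\U'+ue^T$, where $u=\U e\in\R^m$. The component $\U'$ ranges over a bounded set. For fixed $\U'$ we have
\[
y_i:=h(z_i)+y-\U z_i=h_i+y-v_iu,
\]
where $h_i$ does not depend on $(y,u)$. The map $(y,u)\mapsto(y_1,y_2)$ has Jacobian $|v_1-v_2|^m$. So for a separated pair, the set of $(y,u)$ with $y_1,y_2\in E$ has measure at most $\Delta^{-m}\alpha^2$. Integrating over $\U'$ and over separated pairs gives $K^{-2}|\mathcal X|\lesssim K^2\Delta^{-m}\alpha^2$, which is (a).

\emph{Step 3: triples.} For a separated triple,
\[
y_3=\frac{(v_2-v_3)y_1+(v_3-v_1)y_2}{v_2-v_1}+\text{const}.
\]
We use $(y_1,y_2)$ as variables, apply Plancherel's theorem, and substitute $(v_2-v_1)\zeta$ for the frequency. This shows that the set of $(y,u)$ with $y_1,y_2,y_3\in E$ has measure at most
\[
\int\big|\hE((v_2-v_3)\zeta)\,\hE((v_3-v_1)\zeta)\,\hE((v_2-v_1)\zeta)\big|\,d\zeta.
\]
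We integrate over $\U'$ and over separated triples, and split off the first factor by the Cauchy--Schwarz inequality. Since
\begin{equation}\label{eq:planch}
\int|\hE(v\zeta)|^2d\zeta\le\Delta^{-m}\alpha\qquad\text{for }|v|\ge\Delta,
\end{equation}
we obtain $|\mathcal X|\lesssim K^C(\alpha S)^{1/2}$, where
\[
S=\int_{\rm separated}\int|\hE((v_3-v_1)\zeta)|^2\,|\hE((v_2-v_1)\zeta)|^2\,d\zeta\,d\nu^3(v_1,v_2,v_3).
\]
It remains to prove that $S\lesssim K^C\alpha^3(GT^{-\sigma/8}+T^m\alpha)$.

\emph{Step 4: three ranges of frequencies.} As $|\hE|\le\alpha$, the range $|\zeta|\le T$ contributes $\lesssim K^CT^m\alpha^4$.

Since $E$ is a union of cubes of side $\approx\delta$, we have $\|1_E-1_E(\cdot+y)\|_2^2\lesssim\alpha|y|/\delta$. Averaging over $|y|\le1/b$ gives $\int_{|\xi|\ge b}|\hE|^2\lesssim\alpha/(\delta b)$. We use this with $b=\Delta T^{1/2}/\delta$ for one factor and bound the other by $\alpha^2$. So the range $|\zeta|\ge T^{1/2}/\delta$ contributes $\lesssim K^C\alpha^3T^{-1/2}$.

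Finally, let $T\le|\zeta|\le T^{1/2}/\delta$. Choose $0\le j\le k$ with $r^{j+1}<T/|\zeta|\le r^j$, and use the $j$-th decomposition. The image of $\nu_w$ under $v\mapsto(v-v_1)\zeta$ is supported in a ball of radius $\lesssim T$. By \eqref{eq:nu}, it gives each unit ball mass
\[
\lesssim I_w(e)^{1/2}\Big(\frac{\max(1/|\zeta|,\delta)}{T/|\zeta|}\Big)^{\sigma/4}\le I_w(e)^{1/2}\,T^{-\sigma/8}.
\]
Applying Fact \ref{fact:sieve} and summing over $w$, we get
\[
\int|\hE((v_3-v_1)\zeta)|^2d\nu(v_3)\lesssim K^2GT^{-\sigma/8}\alpha^2,
\]
uniformly in $v_1$ and in such $\zeta$. By \eqref{eq:planch}, this range contributes $\lesssim K^CGT^{-\sigma/8}\alpha^3$. The three bounds together prove (b).
\end{proof}

\section{Continuity of the projected density}\label{sec:dens}

Here we prove Theorem \ref{thm:main}. Decreasing $s$ if necessary, we assume that $\sigma=s-m\in(0,1)$. Note that $d\ge s>m$, so $d\geq 2$. We fix $\varphi$ and a positive integer $R$, and let $\A$ range over $\mathcal R=[-R,R)^{m\times d}$. All estimates are uniform in the starting index $a$.

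\subsection{The bad sets}

Define
\begin{equation}\label{eq:fg}
f_{a,k}(\A,x)=\EE\big[r^{-mk}\varphi\big(r^{-k}(x-\A Z_{a,k})\big)\big],\qquad g_{a,k}=f_{a,k+1}-f_{a,k}.
\end{equation}
We choose the cube $W$ so large that all these functions vanish for $x\notin W$. We have $Z_{a,n+k}=Z_{a,n}+r^nZ_{a+n,k}$ with independent summands, so
\begin{equation}\label{eq:rec}
g_{a,n+k}(\A,x)=\EE\big[r^{-mn}g_{a+n,k}\big(\A,r^{-n}(x-\A Z_{a,n})\big)\big].
\end{equation}
Let
\begin{equation}\label{eq:H}
H_{a,k}(\A)=r^{-mk}\sup\PP(|\A'Z_{a,k}-x|\le r^k),
\end{equation}
where the supremum is over $x\in\R^m$ and over $\A'$ in the level $k$ cube of $\A$. A ball of radius $\lesssim r^k$ is covered by boundedly many balls of any given radius $\approx r^k$. Therefore, for each constant $C'$,
\begin{equation}\label{eq:Hbounds}
\begin{gathered}
\PP(|\A Z_{a,k}-x|\le C'r^k)\lesssim r^{mk}H_{a,k}(\A),\qquad H_{a,k}(\A)\lesssim\sup_xf_{a,k}(\A,x),\\
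|g_{a,k}|\lesssim H_{a,k},\qquad|\nabla_{\A,x}\,g_{a,k}|\lesssim r^{-k}H_{a,k}.
\end{gathered}
\end{equation}

Consider a statement that depends on $\A$, on $a$ and on a level $k$. We say that it holds \emph{for most $\A$} if there is a $c>0$ such that, for all $a$ and $k$, the matrices violating it are covered by level $k$ cubes of total measure $\lesssim r^{ck}$. Finitely many levels never matter. As $H_{a,k}\le r^{-mk}$, we may define
\begin{equation}\label{eq:gamma}
\gamma=\inf\{t\ge0:\ H_{a,k}(\A)\le r^{-tk}\text{ for most }\A\}\in[0,m].
\end{equation}
It will turn out that $\gamma=0$. For every $\eta>0$, the following statement at level $\ell$ holds for most $\A$:
\begin{equation}\label{eq:unif}
H_{a+i,j}(\A)\le r^{-\gamma j-\eta\ell}\qquad\text{for all }i,j\ge0\text{ with }i+j\le\ell.
\end{equation}
Indeed, the inequality is trivial for $j\le\eta\ell/m$. Each of the $O(\ell^2)$ other pairs $(i,j)$ excludes a union of level $\ell$ cubes whose measure is exponentially small in $\ell$.

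\begin{definition}\label{def:bad}
The \emph{bad set} $E^\eps_{a,k}(\A)$ consists of those $x\in W$ for which the level $k$ cell of $(\A,x)$ contains a point where $|g_{a,k}|\ge r^{-(\gamma-\eps)k}$. We say that \emph{$P(\rho)$ holds} if there is an $\eps>0$ such that $|E^\eps_{a,k}(\A)|\le r^{\rho k}$ for most $\A$.
\end{definition}

The bad set is a union of level $k$ cubes, and it depends only on the level $k$ cube of $\A$.

\begin{proposition}\label{prop:boot}
$P(\sigma/2)$ holds. Moreover, there is a $\beta=\beta(\sigma,m,d)>0$ such that $P(\rho)$ implies $P(\rho+\beta/4)$ for every $\rho\ge\sigma/2$.
\end{proposition}

We first derive the theorem from this proposition.

\begin{proof}[Proof of Theorem \ref{thm:main}]
After finitely many steps we have $P(\rho)$ for some $\rho>m$. A non-empty bad set has measure $\gtrsim r^{mk}$. So there is an $\eps>0$ such that for most $\A$ the bad set is empty, and hence
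\begin{equation}\label{eq:sup}
\sup_x|g_{a,k}(\A,x)|\le r^{-(\gamma-\eps)k}.
\end{equation}
Suppose that $\gamma>0$. We may assume that $\eps<\gamma$. Put $j=\lfloor(\gamma-\eps)n/m\rfloor$ and write $f_{a,n}=f_{a,j}+\sum_{j\le k<n}g_{a,k}$. The first term is $\lesssim r^{-mj}\le r^{-(\gamma-\eps)n}$. For most $\A$ at level $n$, all the other terms satisfy \eqref{eq:sup}. By \eqref{eq:Hbounds}, $H_{a,n}(\A)\lesssim r^{-(\gamma-\eps)n}$ for most $\A$. This contradicts \eqref{eq:gamma}, so $\gamma=0$.

Now take $a=0$. The matrices violating \eqref{eq:sup} are covered by $\lesssim r^{(c-md)k}$ level $k$ cubes, where we may take $0<c<1$. So those violating it for infinitely many $k$ form a set of Hausdorff dimension at most $md-c$. For every other $\A\in\mathcal R$, the functions $f_{0,n}(\A,\cdot)$ converge uniformly to a function $f_\A$, with error $O(r^{\eps n})$. Their Lipschitz constants are $\lesssim r^{-(m+1)n}$, so $f_\A$ is H\"older continuous. The measures $f_{0,n}(\A,x)\,dx$ converge weakly to the image of $\mu$, so $f_\A$ is its density.

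As $R$ is arbitrary, part 2 follows. Part 1 follows from the case $R=1$, because its conclusion is invariant under scaling $\A$.
\end{proof}

\subsection{Mean square estimates}

The first lemma is a form of Kaufman's proof of the projection theorem \cite{Ka}.

\begin{lemma}\label{lem:L2}
Let $T\ge1$. Let $\psi_\A$ be functions on $\R^m$ with $|\widehat{\psi_\A}(\xi)|\lesssim\min(1,|\xi|)(1+|\xi|/T)^{-m}$, where $\A$ ranges over a bounded set. Then
\[
\iint\Big|\EE\big[r^{-mn}\psi_\A\big(r^{-n}(x-\A Z_{a,n})\big)\big]\Big|^2dx\,d\A\lesssim T^mr^{\sigma n}.
\]
\end{lemma}

\begin{proof}
On a bounded set, Lebesgue measure is dominated by a multiple of the standard Gaussian measure. Let $Z'$ be an independent copy of $Z=Z_{a,n}$. By \eqref{eq:frost},
\[
\int\big|\EE e^{-2\pi i\xi\cdot\A Z}\big|^2d\A\lesssim\EE e^{-2\pi^2|\xi|^2|Z-Z'|^2}\lesssim(|\xi|^{-1}+r^n)^s.
\]
We apply Plancherel's theorem and substitute $\zeta=r^n\xi$. The integral in the lemma is then
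\[
\lesssim r^{\sigma n}\int\min(1,|\zeta|)^2(1+|\zeta|/T)^{-2m}(1+|\zeta|^{-1})^s\,d\zeta\lesssim T^mr^{\sigma n},
\]
because $s<m+2$.
\end{proof}

Let $G\ge1$ and let $T\ge 1$ be a power of $2$. A level $n$ cell in $\mathcal R\times W$ is \emph{even} if, for all its points $(\A,x)$ and all dyadic cubes $Q\subset W$ of side $1/T$,
\begin{equation}\label{eq:even}
r^{-mn}\,\PP\big(r^{-n}(x-\A Z_{a,n})\in Q\big)\le G^{1/2}|Q|.
\end{equation}

\begin{lemma}\label{lem:even}
The level $n$ cells that are not even have total measure $\lesssim G^{-1/2}+T^{D+m}r^{\sigma n}$.
\end{lemma}

\begin{proof}
Fix a smooth, compactly supported probability density $\Phi$ that is positive on a sufficiently large closed ball about $0$. Put
\[
F_t(\A,x)=\EE\big[t^{-m}\Phi\big((x-\A Z_{a,n})/t\big)\big],\qquad t_0=r^n,\qquad t_1=r^n/T.
\]
By Lemma \ref{lem:L2} with $\psi_\A=T^m\Phi(T\,\cdot)-\Phi$, we have $\iint|F_{t_1}-F_{t_0}|^2\lesssim T^mr^{\sigma n}$ over any bounded set of matrices.

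Suppose that \eqref{eq:even} fails at a point $(\A,x)$ of a cell, and pick $x_1\in x-r^nQ$. Let $B$ be the ball of radius $t_1$ about $(\A,x_1)$. It lies within distance $\lesssim r^n$ of the cell, and $F_{t_1}\ge cG^{1/2}$ on $B$ for a constant $c>0$. There are two cases.

If $F_{t_0}\le cG^{1/2}/2$ on $B$, then $\int_B|F_{t_1}-F_{t_0}|^2\gtrsim T^{-D}r^{Dn}$. The balls belonging to different cells have bounded overlap. So cells of this kind have total measure $\lesssim T^{D+m}r^{\sigma n}$.

Otherwise $F_{t_0}\gtrsim G^{1/2}$ at some point of $B$. Then, for a suitable constant $C'$, the function $(\A,x)\mapsto r^{-mn}\PP(|\A Z_{a,n}-x|\le C'r^n)$ is $\gtrsim G^{1/2}$ on the whole cell. Its integral over $\mathcal R\times\R^m$ is $\lesssim1$. So cells of this kind have total measure $\lesssim G^{-1/2}$.
\end{proof}

\subsection{Doubling the level}

\begin{proof}[Proof of Proposition \ref{prop:boot}]
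We begin with an observation used for both assertions. Let $\mathcal G\subset\mathcal R$ be a union of level $\ell$ cubes on which \eqref{eq:unif} holds, and let
\[
\mathcal Y=\big\{(\A,x)\in\mathcal G\times W:\ |g_{a,\ell}(\A,x)|\ge\tfrac12r^{-(\gamma-\eta)\ell}\big\}.
\]
Consider a level $\ell$ cell over $\mathcal G$ containing a point where $|g_{a,\ell}|\ge r^{-(\gamma-\eta)\ell}$. By the gradient bound in \eqref{eq:Hbounds}, the part of the cell within distance $cr^{(1+2\eta)\ell}$ of that point lies in $\mathcal Y$, for a constant $c>0$. Hence
\begin{equation}\label{eq:conv}
\int_{\mathcal G}|E^\eta_{a,\ell}(\A)|\,d\A\lesssim r^{-2D\eta\ell}|\mathcal Y|.
\end{equation}

\emph{Step 1: the initial estimate.} The Fourier transform of $g_{a+\ell,0}(\A,\cdot)$ is
$\widehat\varphi(r\xi)\,\EE e^{-2\pi i\xi\cdot\A X_{a+\ell}}-\widehat\varphi(\xi)$.
So \eqref{eq:rec} and Lemma \ref{lem:L2} with $T=1$ give $\iint|g_{a,\ell}|^2\lesssim r^{\sigma\ell}$. Let $\mathcal G$ be the set of all matrices satisfying \eqref{eq:unif}. Since $\gamma\ge0$, we get $|\mathcal Y|\lesssim r^{(\sigma-2\eta)\ell}$. For small $\eta$ the right side of \eqref{eq:conv} is $\lesssim r^{3\sigma\ell/4}$, and Markov's inequality yields $P(\sigma/2)$.

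\emph{Step 2: parameters.} Assume that $P(\rho)$ holds for some $\rho\ge\sigma/2$, with the constant $\eps$. Put
\[
\theta=\frac{\sigma}{4(D+m)},\qquad\beta=\frac{\theta\sigma}{32}.
\]
Let $0<\eta\le\min(\eps/5,\beta/6)$; it will be decreased once more in Step 5. For large $\ell$ put
\[
k=\lfloor\ell/2\rfloor,\qquad n=\ell-k,\qquad\delta=r^k,\qquad K=\delta^{-5\eta}.
\]
Then $r^n\approx\delta$, $r^\ell\approx\delta^2$ and $K\ge k+1$. Let $T$ be the power of $2$ in $(\delta^{-\theta}/2,\delta^{-\theta}]$, and let $G=T^{\sigma/16}$. These choices give
\begin{equation}\label{eq:par}
G^{-1/2}+T^{D+m}r^{\sigma n}\lesssim\delta^\beta,\qquad\big(GT^{-\sigma/8}+T^m\delta^\rho\big)^{1/2}\lesssim\delta^\beta.
\end{equation}
Now let $\mathcal G$ be the set of matrices that satisfy both \eqref{eq:unif} and $|E^\eps_{a+n,k}(\A)|\le\delta^\rho$. It is a union of level $\ell$ cubes, and most $\A$ belong to it.

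Fix a level $n$ cell $\mathcal Q$ that meets $\mathcal Y$, and a point $(\A_0,x_0)\in\mathcal Q\cap\mathcal Y$. The points of $\mathcal Q$ have the form $(\A,x)=(\A_0+r^n\U,\,x_0+r^ny)$ with $(\U,y)\in[-1,1]^D$. In these coordinates,
\[
r^{-n}(x-\A z)=h(z)+y-\U z,\qquad\text{where }h(z)=r^{-n}(x_0-\A_0z).
\]
For a value $z$ of $Z_{a,n}$, this vector can lie in $W$ only if $|h(z)|\le R_2$, with a constant $R_2$. Let $\tau$ be $\delta^\gamma r^{-mn}$ times the law of $Z_{a,n}$, restricted to $\{|h|\le R_2\}$. Then \eqref{eq:rec} reads
\begin{equation}\label{eq:local}
\delta^{2\gamma}g_{a,\ell}(\A,x)=\int\delta^\gamma g_{a+n,k}\big(\A,\,h(z)+y-\U z\big)\,d\tau(z).
\end{equation}

\emph{Step 3: $\tau$ is $K$-spread.} Let $j\le k$. For each value $w$ of $Z_{a,j}$, let $\tau_w$ be the part of $\tau$ coming from the event $Z_{a,j}=w$. Its support has diameter at most $R_1r^j$, with a constant $R_1$. For $0\le i\le k-j$ we have on this event
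\[
Z_{a,n}=w+r^jZ_{a+j,i}+r^{j+i}Z_{a+j+i,n-j-i}.
\]
If this point lies in a given ball of radius $\lesssim r^{j+i}$, then $Z_{a+j,i}$ lies in a given ball of radius $\lesssim r^i$. By \eqref{eq:frost} this has probability $\lesssim r^{si}$. Given $Z_{a+j,i}$, the condition $|h|\le R_2$ confines $\A_0Z_{a+j+i,n-j-i}$ to a ball of radius $R_2r^{n-j-i}$. By \eqref{eq:Hbounds} and \eqref{eq:unif}, this has probability $\lesssim r^{m(n-j-i)}r^{-\gamma(n-j)-\eta\ell}$. Thus $\tau_w(B(z,t))\le c_w(t/r^j)^\sigma$ for $t\ge\delta$, with
\[
c_w\approx\delta^\gamma r^{-\gamma(n-j)-\eta\ell}\,r^{-mj}\,\PP(Z_{a,j}=w).
\]
The measure $\tau_w$ vanishes unless $|\A_0w-x_0|\lesssim r^j$. Summing over such $w$, we obtain
\[
\sum_wc_w\lesssim\delta^\gamma r^{-\gamma(n-j)-\eta\ell}H_{a,j}(\A_0)\lesssim\delta^{-4\eta}.
\]
For large $\ell$ the sum is therefore at most $K$.

\emph{Step 4: the proportion of $\mathcal Y$ in $\mathcal Q$.} Let $E=E^\eps_{a+n,k}(\A_0)$, so $|E|\le\delta^\rho$. As $n\ge k$, all matrices occurring in $\mathcal Q$ lie in the level $k$ cube of $\A_0$. Hence the integrand in \eqref{eq:local} has modulus at most $\delta^\eps$ when $h(z)+y-\U z\notin E$. By \eqref{eq:Hbounds} and \eqref{eq:unif}, its modulus is always $\lesssim\delta^{-2\eta}$, and the mass of $\tau$ is $\lesssim\delta^{-2\eta}$.

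On $\mathcal Y$ the left side of \eqref{eq:local} has modulus $\gtrsim\delta^{2\eta}$. Since $\eps\ge5\eta$, the points $z$ with $h(z)+y-\U z\in E$ must carry $\tau$-mass $\gtrsim\delta^{4\eta}$. So for large $\ell$,
\begin{equation}\label{eq:many}
\tau\{z:h(z)+y-\U z\in E\}\ge2/K\qquad\text{on }\mathcal Q\cap\mathcal Y.
\end{equation}
Proposition \ref{prop:inc}(a) with $\alpha=\delta^\rho$ gives
\begin{equation}\label{eq:two}
|\mathcal Q\cap\mathcal Y|\lesssim K^C\delta^{2\rho}|\mathcal Q|.
\end{equation}

Suppose in addition that $\mathcal Q$ is even. Let $V$ be the union of the dyadic cubes $Q$ of side $1/T$ with $|E\cap Q|>G\delta^\rho|Q|$. Then $|V|\le1/G$. By \eqref{eq:even} and \eqref{eq:par}, for large $\ell$ we have everywhere on $\mathcal Q$
\[
\tau\{z:h(z)+y-\U z\in V\}\le G^{1/2}|V|\le G^{-1/2}\le1/K.
\]
So \eqref{eq:many} holds with $E\setminus V$ in place of $E$ and $1/K$ in place of $2/K$. The set $E\setminus V$ is a union of level $k$ cubes and satisfies the assumption of Proposition \ref{prop:inc}(b). Using \eqref{eq:par}, we conclude that
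\begin{equation}\label{eq:three}
|\mathcal Q\cap\mathcal Y|\lesssim K^C\delta^{2\rho+\beta}|\mathcal Q|\qquad\text{if $\mathcal Q$ is even.}
\end{equation}

\emph{Step 5: summing over the cells.} By Lemma \ref{lem:even} and \eqref{eq:par}, the cells that are not even have total measure $\lesssim\delta^\beta$. We use \eqref{eq:two} on these and \eqref{eq:three} on the others, and get $|\mathcal Y|\lesssim K^C\delta^{2\rho+\beta}$. Choose $\eta$ so small that $(5C+4D)\eta\le\beta/4$. Then \eqref{eq:conv} gives
\[
\int_{\mathcal G}|E^\eta_{a,\ell}(\A)|\,d\A\lesssim\delta^{2\rho+3\beta/4}.
\]
We have $r^{(\rho+\beta/4)\ell}\approx\delta^{2\rho+\beta/2}$. So Markov's inequality shows that $|E^\eta_{a,\ell}(\A)|\le r^{(\rho+\beta/4)\ell}$ on $\mathcal G$, apart from level $\ell$ cubes of total measure $\lesssim\delta^{\beta/4}$. This proves $P(\rho+\beta/4)$.
\end{proof}

\section{Existence of interior points}\label{sec:int}

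We return to the random sponge. Write $z_w=S_w(0)$, so that $Z_{0,n}$ is distributed as $z_w$ for a uniformly chosen $w\in[M]^n$. The following is a version of Condition A from \cite{RS,SV}.

\begin{definition}\label{def:O}
Let $\mathcal O_p$ be the set of matrices $\A$ for which there are $n\ge1$ and concentric closed balls $B'\subsetneq B$ in $\R^m$ such that
\begin{equation}\label{eq:cover}
\#\{w\in[M]^n:\ L^n(x-\A z_w)\in B'\}\ge4p^{-n}\qquad\text{for all }x\in B.
\end{equation}
\end{definition}

If we enlarge $B'$ slightly, \eqref{eq:cover} persists on a ball $\mathcal N$ of matrices around $\A$, with the same $n$ and $B$. So $\mathcal O_p$ is open. Scaling the balls shows that it is invariant under positive scalars.

\begin{lemma}\label{lem:full}
If $p>p_c$, then $\mathcal O_p$ has full measure.
\end{lemma}

\begin{proof}
For each ball with rational centre and radius, fix a smooth probability density supported in it. For almost every $\A$, Theorem \ref{thm:main} applies to all these densities. For such an $\A$, choose concentric rational balls $B'\subsetneq B$ with $f_\A>0$ on $B$, and let $\varphi$ be the density attached to $B'$. By uniform convergence, there is a $c>0$ such that for large $n$
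\[
M^{-n}L^{mn}\sum_{w\in[M]^n}\varphi\big(L^n(x-\A z_w)\big)\ge c\qquad\text{for all }x\in B.
\]
So the count in \eqref{eq:cover} is at least $c\|\varphi\|_\infty^{-1}p_c^{-n}$. This exceeds $4p^{-n}$ for large $n$.
\end{proof}

The rest is the large deviation argument of Falconer and Grimmett \cite{FG} and of \cite{RS}.

\begin{proof}[Proof of Theorem \ref{thm:perc}]
We have $\EE[L^{-mn}\#\mathcal E_n]=(p/p_c)^n$. If $p<p_c$, this is summable, so $L^{-mn}\#\mathcal E_n\to0$ almost surely. Covering $\A\Lambda_p$ by the images of the retained cylinders proves part 1.

Let $p>p_c$. By Lemma \ref{lem:full}, and since $\mathcal O_p$ is a countable union of balls $\mathcal N$ as above, it suffices to treat one such ball, with its $n$, $B$ and $B'$. Let $\Omega_j$ be the event that
\[
\#\{w\in\mathcal E_{jn}:\ L^{jn}(x-\A z_w)\in B\}\ge2^j\qquad\text{for all }(\A,x)\in\mathcal N\times B.
\]
Condition on a realization of the first $jn$ levels that belongs to $\Omega_j$. Take a net in $\mathcal N\times B$ of mesh $cL^{-(j+1)n}$, with $O(L^{Djn})$ points. As $B'$ is strictly smaller than $B$, for small $c$ the event $\Omega_{j+1}$ follows once its inequality holds at the net points with $B'$ in place of $B$.

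Fix a net point $(\A,x)$ and $2^j$ of the words $w$ counted in $\Omega_j$. For each of them, count the $v\in[M]^n$ such that $wv$ is retained and
\[
L^{(j+1)n}(x-\A z_{wv})=L^n\big(L^{jn}(x-\A z_w)-\A z_v\big)\in B'.
\]
These counts are independent and take values in $[0,M^n]$. By \eqref{eq:cover} their means are at least $4$. By Hoeffding's inequality, their sum is below $2^{j+1}$ with probability at most $\exp(-2^{j+3}M^{-2n})$. So the conditional probability that $\Omega_{j+1}$ fails is $O\big(L^{Djn}\exp(-2^{j+3}M^{-2n})\big)$.

Choose $j_0$ such that the sum of these bounds over $j\ge j_0$ is less than $1$. With positive probability all words of length $j_0n$ are retained, and then $\Omega_{j_0}$ holds by \eqref{eq:cover}. Hence $\Omega=\bigcap_{j\ge j_0}\Omega_j$ has positive probability. On $\Omega$, compactness gives $B\subset\A\Lambda_p$ for all $\A\in\mathcal N$.

Finally, $\#\mathcal E_i\to\infty$ almost surely on non-extinction. The subtrees rooted at the words of $\mathcal E_i$ are independent copies of the whole process. So almost surely on non-extinction, $\Omega$ occurs in one of these subtrees. The maps $S_w$ are homotheties, so $\A\Lambda_p$ then contains a ball for every $\A\in\mathcal N$.
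\end{proof}

\section{Positive Lebesgue measure without interior points in rational directions}

For contrast, consider an integer IFS on $\R^m$ with $M$ maps of ratio $1/L$, as in \cite[Section 3 and Appendix B]{OS}. It has $N$ basic cubes, each divided into $L^m$ subcubes indexed by $\vartheta\in[L^m]$. The $(i,j)$ entry of the $N\times N$ matrix $\B_\vartheta$ counts the maps that send the $j$-th basic cube onto the $\vartheta$-th subcube of the $i$-th one. The matrices are called \emph{good} if none has a zero row or column and some product of them is strictly positive. Let $\lambda$ be their Lyapunov exponent for the uniform Bernoulli measure, and let $\check\rho$ be their lower spectral radius. For good matrices $\check\rho\ge1$.

Orgov\'anyi and Simon \cite{OS} proved the following for good matrices. If $p>e^{-\lambda}$, the random attractor has positive Lebesgue measure almost surely on non-extinction. If $p<1/\check\rho$, it almost surely has empty interior. To show that the two ranges overlap, they used invertibility, pinching and twisting of the matrices. These assumptions can be dropped. The divisibility obstruction below goes back to B\'ar\'any and Rams \cite{BR}; see also \cite{FLS} for families of matrices with a uniform growth rate.

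\begin{proposition}\label{prop:rat}
If the matrices are good and $L^m\nmid M$, then $\lambda>\log\check\rho$. Hence $(e^{-\lambda},1/\check\rho)$ is a non-empty interval of parameters with positive measure and empty interior.
\end{proposition}

\begin{proof}
Let $\|\cdot\|$ be the sum of the entries, and let $\B_u$ be the product along a word $u$ of length $|u|$. By submultiplicativity, $\|\B_u\|\ge\check\rho^{|u|}$ for all $u$. Choose a word $\pi$ with $\B_\pi$ strictly positive. Its entries are at least $1$, so $\|\mathbf X\B_\pi\mathbf Y\|\ge\|\mathbf X\|\|\mathbf Y\|$ for non-negative $\mathbf X,\mathbf Y$.

Suppose that $\|\B_u\|\ge2\check\rho^{|u|+2|\pi|}$ for some $u$. Then a word of length $n$ with $q$ disjoint occurrences of $\pi u\pi$ has a product of norm at least $2^q\check\rho^n$. Almost every sequence contains such occurrences with positive frequency, so $\lambda>\log\check\rho$.

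Otherwise $\|\B_u\|\approx\check\rho^{|u|}$ for all $u$. Since $\sum_{|u|=n}\|\B_u\|=NM^n$, we get $\check\rho=M/L^m$. Taking $u=0^n$ shows that $\check\rho$ is the spectral radius of the non-negative integer matrix $\B_0$. So $M/L^m$ is an algebraic integer, hence an integer, contrary to the assumption.
\end{proof}

\begin{example}[Example \ref{ex:dust} continued]
Here $25\nmid27$. So every integer projection of the dust to the plane whose matrices are good has a parameter interval with positive area and empty interior. Most of these intervals are short. Indeed, fix $p>25/27$. The set $\mathcal O_p$ is open, scale invariant and of full measure. So the proportion of integer matrices with entries in $[-n,n]$ that belong to it tends to $1$ as $n\to\infty$. For these matrices, Theorem \ref{thm:perc} places the interval inside $[25/27,p]$.
\end{example}

\appendix
\section{Convolutions inside self-similar sets}\label{app}

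The first lemma uses a standard device; compare Peres and Shmerkin \cite{PSh}.

\begin{lemma}\label{lem:sub}
If $\Lambda$ is self-similar with virtually abelian rotation group and $0<s<\dim_{\rm H}\Lambda$, then $\Lambda$ supports an $s$-convolution.
\end{lemma}

\begin{proof}
Let $s<s'<\dim_{\rm H}\Lambda$. For small $\delta$, the set $\Lambda$ contains at least $\delta^{-s'}$ points at mutual distances at least $3\delta$. Place each of them in a cylinder of diameter between $c\delta$ and $\delta$, where $c$ is the smallest contraction ratio. These cylinders are disjoint, and their words have length $\lesssim\log(1/\delta)$.

The linear parts of the maps generate a finitely generated virtually abelian group, and such a group has polynomial growth. So the cylinders have at most $(\log(1/\delta))^{O(1)}$ different linear parts. Hence, for small $\delta$, some linear part $r\mathbf O$, with $\mathbf O$ orthogonal and $r\approx\delta$, is shared by at least $r^{-s}$ of them.

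The corresponding maps $z\mapsto r\mathbf Oz+b_i$ form a strongly separated IFS with attractor inside $\Lambda$. Its natural measure is Ahlfors regular with exponent at least $s$. It is the law of $\sum_jr^jX_j$, where $X_j=\mathbf O^jb_{i_j}$ and the $i_j$ are independent and uniform. The law of $Z_{a,\infty}$ is its image under $\mathbf O^a$, so it is an $s$-convolution.
\end{proof}

\begin{lemma}\label{lem:prod}
The product of an $s_1$-convolution and an $s_2$-convolution is an $(s_1+s_2)$-convolution.
\end{lemma}

\begin{proof}
This is immediate if the two ratios agree. Any ratio $r$ can be changed to $1/2$ as follows. Let $X_i'$ be the sum of $2^ir^jX_j$ over those $j$ with $2^{-i-1}<r^j\le2^{-i}$. These vectors are independent and uniformly bounded, and $\sum_i2^{-i}X'_i=\sum_jr^jX_j$. Each rescaled tail of the new series has the form $bZ_{a,\infty}$ with $r<b\le1$, so the defining estimate is preserved.
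\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ss}]
Use Lemma \ref{lem:sub} on the factors of positive dimension, and a point mass, which is a $0$-convolution, on the others. By Lemma \ref{lem:prod}, the product set supports an $s$-convolution with $s>m$. By Theorem \ref{thm:main}, for almost every $\A$ the image of the product contains the non-empty open set $\{f_\A>0\}$.
\end{proof}

\end{document}
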